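# Braided module categories and affinization: a proof by absorbing the passive strand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salmasian, Savage and Shen proved that twisted braided structures on a module category correspond bijectively to extensions of the action to the twisted affinization. Their proof passes through a second presentation of the affinization, by dots. We give a short proof from the definitions that needs no second presentation. The passive strand of a coil can be absorbed into the module object, and the defining relation of the affinization then becomes the multiplicativity axiom verbatim. The lemma that does this, read in the opposite direction, also constructs the tensor product of the affinization.

## 1. Earlier work and what is new

Mousaaid and Savage [MS] defined the affinization of a monoidal category $\mathcal C$ by adjoining *coils*. A coil carries one strand around a cylinder while another strand stays passive. Salmasian, Savage and Shen [SSS] introduced a version $\operatorname{Aff}_\sigma(\mathcal C)$ twisted by an automorphism $\sigma$. For braided $\mathcal C$, their main theorem [SSS, Thm. 5.2] identifies its module categories with the $\sigma$-braided $\mathcal C$-module categories.

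Theirs is the only proof of the full statement that I know. It has three stages.

1. The affinization is given a tensor product [SSS, Prop. 2.2]. The proof refers to the untwisted case [MS, Prop. 2.5], where existence is left as a straightforward verification.
2. This monoidal category is identified with a second one, presented by *dots* and three families of relations. The untwisted case is [MS, Thm. 2.6], and its generalization is invoked in [SSS, Prop. 2.3 and Rem. 2.5(b)].
3. String-diagram calculations translate the dot relations into the braided module axioms.

There are related results in other settings. Brochier [Br, Thms. 5.2–5.3] proved a universal property of tangles in the solid torus. Ben-Zvi, Brochier and Jordan [BBJ, Thm. 3.11] identified untwisted braided module categories with modules over the factorization homology of the annulus. Keller and Müller [KM] treated equivariant point defects for balanced categories. The last two works concern presentable linear categories and do not state the strict, twisted bijection considered here.

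**What is new** is the proof, which rests on one observation (Lemma 2). The formulas for tensoring a coil with identities make sense for an arbitrary natural family of isomorphisms. Their only effect on the coil relation is to change its passive object from $X$ to $L\otimes X\otimes R$. This is an equivalence, and we use both directions.

- One direction reduces the coil relation to the case of a trivial passive strand, where it is the multiplicativity axiom. This proves the theorem (§4). Stage 2 and its auxiliary monoidal category disappear, and there are no dot relations to translate.
- The other direction shows that tensoring with an object is well defined. This leads to a short, complete proof of stage 1 (§5).

Sections 3–5 use only the definitions, and no result from the papers cited. Section 6, which is not needed for the theorem, recovers both dot presentations of [SSS] in a few lines.

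The tensor product formulas (T) below, and the expression of a coil as a dot composed with a crossing, come from [MS, SSS]. Describing functors out of an annular category by trace-like natural isomorphisms is standard; see [Ka], [BPW, §3.2] and [BBJ, §3].

## 2. Definitions and statement

Let $(\mathcal C,\otimes,\mathbf 1,\beta)$ be a braided strict monoidal category with a strict braided monoidal automorphism $\sigma$. Write $\bar Y=\sigma(Y)$, so that $\sigma(\beta_{X,Y})=\beta_{\bar X,\bar Y}$.

Juxtaposition of objects denotes tensor product or module action. Juxtaposition of morphisms denotes composition. We omit the identity factors around a braiding, since its subscripts show where it acts. Thus the hexagon axioms read
$$
\beta_{X,YZ}=\beta_{X,Z}\,\beta_{X,Y},\qquad
\beta_{XY,Z}=\beta_{X,Z}\,\beta_{Y,Z}. \tag{H}
$$
They imply $\beta_{X,\mathbf 1}=\beta_{\mathbf 1,X}=1_X$. When a functor $T$ out of $\mathcal C$ is understood, we also write $\beta$ for $T(\beta)$.

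### Braided module categories

A strict right action of $\mathcal C$ on $\mathcal M$ is a strictly associative and unital bifunctor $\otimes:\mathcal M\times\mathcal C\to\mathcal M$. A *$\sigma$-braid* on $\mathcal M$ [SSS, Def. 4.1] is a family of isomorphisms $\eta_{M,Y}:MY\to M\bar Y$, natural in $M$ and $Y$, satisfying the octagon and multiplicativity axioms:
$$
\eta_{MX,Y}=\beta_{\bar Y,X}\,(\eta_{M,Y}\otimes 1_X)\,\beta_{X,Y}, \tag{O}
$$
$$
\eta_{M,YZ}=\beta_{\bar Z,\bar Y}\,(\eta_{M,Z}\otimes 1_{\bar Y})\,\beta_{\bar Y,Z}\,(\eta_{M,Y}\otimes 1_Z). \tag{M}
$$

### The affinization

A *rotation* on a functor $T:\mathcal C\to\mathcal K$ is a family of isomorphisms
$$
c_{X,Y}:T(YX)\to T(X\bar Y),
$$
natural in $X$ and $Y$. No further condition is imposed. For an object $X$, the *coil relation with passive object $X$* is the condition
$$
c_{X,YZ}=c_{X\bar Y,Z}\;c_{ZX,Y}\qquad\text{for all }Y,Z. \tag{$\mathrm C_X$}
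$$

The affinization $\mathcal A=\operatorname{Aff}_\sigma(\mathcal C)$ is the category obtained from $\mathcal C$ by adjoining invertible morphisms $\gamma_{X,Y}:YX\to X\bar Y$, subject to naturality and all the relations $(\mathrm C_X)$. This is [SSS, Def. 2.1], written in terms of the inverses $\gamma_{X,Y}=\xi_{X,Y}^{-1}$ of their coils. The definition says precisely the following.

> **(U)** The extensions $F:\mathcal A\to\mathcal K$ of a functor $T:\mathcal C\to\mathcal K$ correspond bijectively, via $c=F(\gamma)$, to the rotations on $T$ that satisfy $(\mathrm C_X)$ for every $X$.

The tensor product of $\mathcal A$ is the unique strict monoidal structure extending that of $\mathcal C$ for which
$$
1_L\otimes\gamma_{X,Y}=\gamma_{LX,Y}\,\beta_{L,Y},\qquad
\gamma_{X,Y}\otimes 1_R=\beta_{\bar Y,R}^{-1}\,\gamma_{XR,Y}. \tag{T}
$$
We prove its existence and uniqueness in §5, independently of §4. Put $d_Y=\gamma_{\mathbf 1,Y}:Y\to\bar Y$. This is the negative dot $\xi_Y^{-1}$ of [SSS].

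**Theorem 1** ([SSS, Thm. 5.2]). *Let $\mathcal M$ be a strict right $\mathcal C$-module category. The formula*
$$
\eta_{M,Y}=1_M\odot d_Y
$$
*defines a bijection from the strict right $\mathcal A$-actions $\odot$ on $\mathcal M$ extending the given $\mathcal C$-action to the $\sigma$-braids $\eta$ on $\mathcal M$. The same holds in the $\Bbbk$-linear setting, for any commutative ring $\Bbbk$.*

We repeatedly use one elementary principle. A property of morphisms of $\mathcal A$ that is preserved by composition and inversion can be *tested on generators*, meaning the morphisms of $\mathcal C$ and the $\gamma_{X,Y}$. Each property tested below is also preserved by linear combinations. The proofs therefore apply unchanged in the linear setting, with linear functors and bilinear actions.

## 3. The shift lemma

Let $c$ be a rotation on $T$, and let $L,R$ be objects of $\mathcal C$. Define the *shift* $S_{L,R}\,c$ by
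$$
(S_{L,R}\,c)_{X,Y}=\beta_{\bar Y,R}^{-1}\;c_{LXR,Y}\;\beta_{L,Y}\;:\;T(LYXR)\to T(LX\bar YR).
$$
This is natural in $L,X,Y,R$. In particular, it is a rotation on the functor $T(L\otimes-\otimes R)$. In this notation, (T) says
$$
1_L\otimes\gamma=S_{L,\mathbf 1}\gamma,\qquad \gamma\otimes 1_R=S_{\mathbf 1,R}\gamma.
$$

**Lemma 2.** *The rotation $S_{L,R}\,c$ satisfies $(\mathrm C_X)$ if and only if $c$ satisfies $(\mathrm C_{LXR})$.*

*Proof.* Put $c'=S_{L,R}\,c$. Then
$$
\begin{aligned}
c'_{X\bar Y,Z}\;c'_{ZX,Y}
&=\beta_{\bar Z,R}^{-1}\;c_{LX\bar YR,Z}\;\beta_{L,Z}\;\beta_{\bar Y,R}^{-1}\;c_{LZXR,Y}\;\beta_{L,Y}\\
&=\beta_{\bar Z,R}^{-1}\;\beta_{\bar Y,R}^{-1}\;c_{LXR\bar Y,Z}\;c_{ZLXR,Y}\;\beta_{L,Z}\;\beta_{L,Y}\\
&=\beta_{\bar Y\bar Z,R}^{-1}\;\bigl(c_{LXR\bar Y,Z}\;c_{ZLXR,Y}\bigr)\;\beta_{L,YZ}.
\end{aligned}
$$
In the first line, the two middle braidings act on disjoint factors of $(LZ)X(R\bar Y)$, so they commute. After exchanging them, we move each past the adjacent $c$ by naturality in its first index. This gives the second line, and (H) gives the third.

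On the other hand, by definition,
$$
c'_{X,YZ}=\beta_{\bar Y\bar Z,R}^{-1}\;c_{LXR,YZ}\;\beta_{L,YZ}.
$$
Compare the two expressions and cancel the outer isomorphisms. ∎

## 4. Proof of Theorem 1

Call a *system* a family of isomorphisms $c^M_{X,Y}:MYX\to MX\bar Y$, natural in $M\in\mathcal M$ and $X,Y\in\mathcal C$, such that
$$
S_{L,\mathbf 1}\,c^M=c^{ML},\qquad S_{\mathbf 1,R}\,c^M=c^M\otimes 1_R \tag{1}
$$
for all $M,L,R$. Here each $c^M$ is regarded as a rotation on the functor $M\otimes-$.

**Step 1.** *Extended actions correspond bijectively, via $c^M=1_M\odot\gamma$, to systems in which every $c^M$ satisfies every $(\mathrm C_X)$.*

This only unwinds the definitions. A bifunctor $\odot:\mathcal M\times\mathcal A\to\mathcal M$ extending the $\mathcal C$-action amounts to functors $F_M=1_M\odot-$ extending $M\otimes-$, subject to one condition: for each $a:M\to N$, the maps $a\otimes 1_X$ form a natural transformation $F_M\Rightarrow F_N$. By (U), the functors $F_M$ amount to rotations $c^M$ satisfying every $(\mathrm C_X)$. Tested on generators, the condition says that $c^M$ is natural in $M$.

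The unit law is inherited from the $\mathcal C$-action. Associativity, $(a\odot f)\odot g=a\odot(f\otimes g)$, is an equality of functors of three variables, so it can be checked one variable at a time. In the variable $a$ it is inherited from the $\mathcal C$-action. In the variables $g$ and $f$ it reads
$$
F_M(1_L\otimes g)=F_{ML}(g),\qquad F_M(f\otimes 1_R)=F_M(f)\otimes 1_R.
$$
These identities hold on morphisms of $\mathcal C$. By (T), on $\gamma$ they are exactly (1).

**Step 2.** *Systems correspond bijectively, via $\eta_{M,Y}=c^M_{\mathbf 1,Y}$, to natural isomorphisms $\eta$ satisfying (O).*

Take the $(\mathbf 1,Y)$-components of (1), with $L=R=X$. They give
$$
c^M_{X,Y}=\eta_{MX,Y}\;\beta_{X,Y}^{-1}=\beta_{\bar Y,X}\,(\eta_{M,Y}\otimes 1_X). \tag{2}
$$
So $\eta$ determines the system, and the second equality in (2) is (O).

Conversely, given $\eta$ satisfying (O), define $c^M$ by (2). This family is natural and invertible, and $c^M_{\mathbf 1,Y}=\eta_{M,Y}$. By (H),
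$$
\beta_{LX,Y}^{-1}\,\beta_{L,Y}=\beta_{X,Y}^{-1},\qquad
\beta_{\bar Y,R}^{-1}\,\beta_{\bar Y,XR}=\beta_{\bar Y,X}.
$$
Hence the first expression in (2) gives the first identity of (1), and the second expression gives the second.

**Step 3.** *In a system, all the coil relations hold if and only if $\eta$ satisfies (M).*

Since $S_{X,\mathbf 1}\,c^M=c^{MX}$, Lemma 2 gives
$$
c^M\text{ satisfies }(\mathrm C_X)
\quad\Longleftrightarrow\quad
c^{MX}\text{ satisfies }(\mathrm C_{\mathbf 1}).
$$
The passive strand has been absorbed into the module object. So all the coil relations hold if and only if every $c^M$ satisfies $(\mathrm C_{\mathbf 1})$, that is,
$$
c^M_{\mathbf 1,YZ}=c^M_{\bar Y,Z}\;c^M_{Z,Y}\qquad\text{for all }M,Y,Z.
$$
On substituting the last expression in (2), this is (M) verbatim.

Together the three steps give the required bijection, with $\eta_{M,Y}=c^M_{\mathbf 1,Y}=1_M\odot d_Y$. ∎

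## 5. The tensor product of the affinization

The statement of Theorem 1 presupposes the following fact. We prove it with the other direction of Lemma 2.

**Proposition 3.** *There is a unique strict monoidal structure on $\mathcal A$ that extends that of $\mathcal C$ and satisfies (T).*

*Proof.* Uniqueness holds because $1_L\otimes-$ and $-\otimes 1_R$ are prescribed on generators.

By Lemma 2, $S_{L,R}\gamma$ satisfies every $(\mathrm C_X)$. So (U) gives a functor $W_{L,R}:\mathcal A\to\mathcal A$ that extends $L\otimes-\otimes R$ and sends $\gamma$ to $S_{L,R}\gamma$. By (H),
$$
W_{L,R}W_{L',R'}(\gamma_{X,Y})
=\beta_{\bar Y,R'}^{-1}\,\beta_{\bar Y,R}^{-1}\;\gamma_{LL'XR'R,Y}\;\beta_{L,Y}\,\beta_{L',Y}
=W_{LL',R'R}(\gamma_{X,Y}).
$$
Therefore
$$
W_{L,R}W_{L',R'}=W_{LL',R'R},\qquad W_{\mathbf 1,\mathbf 1}=\mathrm{id}. \tag{3}
$$

Define $1_L\otimes f=W_{L,\mathbf 1}(f)$ and $f\otimes 1_R=W_{\mathbf 1,R}(f)$, so that (T) holds. It remains to prove the interchange law
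$$
(1_{P'}\otimes g)(f\otimes 1_Q)=(f\otimes 1_{Q'})(1_P\otimes g) \tag{4}
$$
for $f:P\to P'$ and $g:Q\to Q'$. Indeed, the common value $f\otimes g$ then defines a bifunctor, whose associativity and unit laws hold in each variable by (3).

Equation (4) can be tested on generators in each variable separately. It holds if $f$ or $g$ comes from $\mathcal C$, because $S_{L,R}\gamma$ is natural in $L$ and $R$. By (T),
$$
\gamma_{U,X}=(1_U\otimes d_X)\,\beta_{U,X}^{-1},\qquad
\gamma_{V,Y}=\beta_{\bar Y,V}\,(d_Y\otimes 1_V). \tag{5}
$$
So it suffices to take $f=1_U\otimes d_X$ and $g=d_Y\otimes 1_V$. By (3), this case follows by applying $W_{U,V}$ to the case $f=d_X$, $g=d_Y$. In that case, (T) and $(\mathrm C_{\mathbf 1})$ give
$$
\begin{aligned}
(1_{\bar X}\otimes d_Y)(d_X\otimes 1_Y)&=\gamma_{\bar X,Y}\,\gamma_{Y,X}=d_{XY},\\
(d_X\otimes 1_{\bar Y})(1_X\otimes d_Y)&=\beta_{\bar X,\bar Y}^{-1}\,\gamma_{\bar Y,X}\,\gamma_{X,Y}\,\beta_{X,Y}
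=\beta_{\bar X,\bar Y}^{-1}\,d_{YX}\,\beta_{X,Y}=d_{XY}.
\end{aligned} \tag{6}
$$
The last equality uses naturality of $d$ and $\sigma(\beta_{X,Y})=\beta_{\bar X,\bar Y}$. ∎

This completes the proof of Theorem 1 from the definitions. Invertibility of $\sigma$ was never used, so the theorem holds for every strict braided monoidal endofunctor $\sigma$.

## 6. The dot presentations as by-products

We state the presentations as universal properties. Part (a) is the monoidal dot presentation on which the earlier proof depends. Part (b) is the module presentation of [SSS, Thm. 3.1 and Cor. 3.2], with its redundant reflection relation omitted.

**Corollary 4.** *The formula $k_Y=F(d_Y)$ gives the following bijections.*

*(a) Let $T:\mathcal C\to\mathcal D$ be a strict monoidal functor to a strict monoidal category. Its strict monoidal extensions $F:\mathcal A\to\mathcal D$ correspond to natural isomorphisms $k_Y:T(Y)\to T(\bar Y)$ such that*
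$$
1_{T(X)}\otimes k_Y=\beta_{\bar Y,X}\,(k_Y\otimes 1_{T(X)})\,\beta_{X,Y},\qquad k_{YZ}=k_Y\otimes k_Z.
$$

*(b) Let $N$ be an object of a strict right $\mathcal C$-module category $\mathcal N$. Strict $\mathcal C$-module functors $F:\mathcal A\to\mathcal N$ with $F(\mathbf 1)=N$ correspond to natural isomorphisms $k_Y:NY\to N\bar Y$ such that*
$$
k_{YZ}=\beta_{\bar Z,\bar Y}\,(k_Z\otimes 1_{\bar Y})\,\beta_{\bar Y,Z}\,(k_Y\otimes 1_Z).
$$

*Proof.* We suppress $T$ in (a). By (5) and (6), the $d_Y$ satisfy all these identities, so the conditions are necessary. By (5), $F(\gamma_{X,Y})$ must equal
$$
c_{X,Y}:=\beta_{\bar Y,X}\,(k_Y\otimes 1_X),
$$
so $k$ determines $F$.

Conversely, given $k$, this formula defines a rotation $c$. As in Step 2, $S_{\mathbf 1,R}\,c=c\otimes 1_R$. The rotation $c$ satisfies $(\mathrm C_{\mathbf 1})$: in (b) this is the hypothesis, and in (a) it follows from
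$$
c_{\bar Y,Z}\,c_{Z,Y}=(1_{\bar Y}\otimes k_Z)(k_Y\otimes 1_Z)=k_{YZ}.
$$
Hence $c\otimes 1_R$ satisfies $(\mathrm C_{\mathbf 1})$, and Lemma 2 shows that $c$ satisfies $(\mathrm C_R)$ for every $R$.

Now (U) gives $F$, and testing on generators shows that it commutes with $-\otimes 1_R$. This proves (b). In (a) we also have $c_{X,Y}=(1_X\otimes k_Y)\beta_{X,Y}^{-1}$, so $S_{L,\mathbf 1}\,c=1_L\otimes c$ as in Step 2. Thus $F$ commutes with $1_L\otimes-$ as well, and is strict monoidal. ∎
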